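\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\cx}{\mathcal X}
\newcommand{\otos}{{1{:}s}}
\newcommand{\bsa}{\boldsymbol a}
\newcommand{\bsx}{\boldsymbol x}
\newcommand{\bsy}{\boldsymbol y}
\newcommand{\bsv}{\boldsymbol v}
\newcommand{\bsw}{\boldsymbol w}
\newcommand{\bsz}{\boldsymbol z}
\newcommand{\real}{\mathbb R}
\newcommand{\natu}{\mathbb N}
\newcommand{\ints}{\mathbb Z}
\newcommand{\Fb}{\mathbb F_b}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\Wt}{\tilde W}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{lemma}{Lemma}
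\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{The Optimal Rate of Normal Approximation for\\ Scrambled Geometric Net Quadrature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basu and Mukherjee \cite{BM}, extending work of Loh \cite{Loh}, proved that the scrambled geometric net estimate of a smooth integral is asymptotically normal, provided that its variance obeys a certain lower bound. We determine the variance order for every nonconstant smooth integrand, with no condition on the splits beyond sphericity, and we find the optimal rate in the central limit theorem. Let $r$ be the highest order of interaction in the integrand. The Kolmogorov distance to normality is $O(1/\log n)$ for $r=2$, $O(\log\log n/(\log n)^2)$ for $r=3$, and $O(1/(\log n)^2)$ for $r\ge4$. Faure nets attain each of these rates. For $r=2$ the rate is exact for every digital net and every smooth integrand.
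\end{abstract}

\section{Introduction}

Scrambled nets \cite{Owen95} combine the accuracy of quasi-Monte Carlo (QMC) with statistical error assessment. Basu and Owen \cite{BO} carried them from the unit cube to products $\cx^\otos=\prod_{j=1}^s\cx^{(j)}$ of sets in $\real^d$, such as triangles and disks. With each factor scaled to have volume one, the integral $\mu=\int_{\cx^\otos}f(\bsx)\,d\bsx$ is estimated by
\[
\hat\mu=\frac1n\sum_{i=1}^nf(\bsx_i),
\]
where $\bsx_1,\dots,\bsx_n$ is a scrambled geometric $(t,m,s)$-net in base $b$ and $n=b^m$. The estimate is unbiased. For smooth $f$ its variance $\sigma^2$ is $O(m^{s-1}n^{-1-2/d})$, by \cite{Owen97b} on the cube and by \cite{BO} in general.

Normal confidence intervals for $\mu$ rest on the distribution of $W=(\hat\mu-\mu)/\sigma$. Their accuracy is measured by
\[
\dK(W)=\sup_{x\in\real}|\Prob(W\le x)-\Phi(x)|.
\]
For $t=0$, Loh \cite{Loh} proved that $\dK(W)\to0$ on the cube, and Basu and Mukherjee \cite{BM} extended this to geometric nets. Two questions remain from \cite{BM}. The first concerns the variance. The central limit theorem needs a lower bound on $\sigma^2$, which is proved there under an eigenvalue condition on the splits; the disk and the spherical triangle are left open. The second concerns the rate. Stein's method gives the bound $O((\log m/m)^{1/2})$ for a truncated version of $W$, and no rate is stated for $W$ itself. Chebyshev's inequality applied to the truncation error in \cite{BM} yields $\dK(W)=O((\log m/m)^{1/3})$. We know of no better published bound.

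This paper answers both questions. First, the eigenvalue condition can be dropped, and $\sigma^2$ has exact order $m^{r-1}n^{-1-2/d}$ whenever the highest interaction in $f$ has order $r\ge1$. Second, for $r\ge2$,
\begin{equation}\label{eq:rho}
\dK(W)\le C\rho_r(m),\qquad\text{where}\quad \rho_r(m)=\frac1{m^2}\sum_{k=1}^mk^{2-r},
\end{equation}
and this order is attained for every $r\ge2$ and every $d$. The proof expands the distribution of $W$ in its Hermite moments. A counting argument shows that all contributions are $O(m^{-2})$, except for certain triangles and four-cycles. These are controlled by a Bessel inequality for the Haar coefficients of the net, which produces the sum in \eqref{eq:rho}.

Section \ref{sec:main} states the results. Section \ref{sec:back} recalls the construction of the points, and Section \ref{sec:multi} sets up the multiresolution analysis. The variance bounds are proved in Section \ref{sec:var}, the upper bound \eqref{eq:rho} in Section \ref{sec:upper}, and the matching lower bounds in Section \ref{sec:lower}. Section \ref{sec:disc} is a short discussion. Proofs of the supporting lemmas are in Appendices \ref{app:geo}--\ref{app:exc}.

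We close the introduction with some related work. He and Zhu \cite{HZ} proved a variance lower bound and a central limit theorem for sampling along the Hilbert curve, which corresponds to a particular split with $s=1$. Nakayama and Tuffin \cite{NT} let the number of independent randomizations grow with $n$, and Pan and Owen \cite{PO} bound the skewness under linear scrambling; see \cite{Owen25} for a survey. That the fourth moment governs the normality of multilinear forms goes back to de Jong \cite{deJong}, with a Kolmogorov bound due to D\"obler \cite{Dobler}. On Wiener chaos, Nourdin and Peccati \cite{NP} showed that the exact rate is given by the third and fourth cumulants. These results guided ours, but they do not apply directly, because a term of $W$ may depend on a number of permutations that grows with $m$.

\section{Main Results}\label{sec:main}

Throughout, $b\ge2$, $d\ge1$, $s\ge1$ and $t\ge0$ are fixed. Positive constants $c$ and $C$ may change from line to line. They may depend on these parameters, the domains, the splits and $f$, but not on $m$ or on the net. We write $\asymp$ for equality up to such constants.

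\subsection{Domains, nets and smooth functions}

Each $\cx^{(j)}\subset\real^d$ is a compact set of volume one. We assume that it is the closure of its interior, and that any two of its points are joined by a piecewise $C^1$ path inside it. It carries a recursive split in base $b$ that satisfies the sphericity condition of \cite{BO}: cells of level $k$ have diameter at most $C_0b^{-k/d}$.

\begin{definition}
A $(t,m,s)$-net is \emph{homogeneous} if, for every $\kappa\in\natu_0^s$, all nonempty $b$-adic boxes with sides $b^{-\kappa_1},\dots,b^{-\kappa_s}$ contain the same number $N_\kappa$ of points.
\end{definition}

Every $(0,m,s)$-net is homogeneous. So is every digital $(t,m,s)$-net, such as a Sobol' net, because the indices of the points in a nonempty box form a coset of a subspace that depends only on $\kappa$.

For $u\subseteq\otos=\{1,\dots,s\}$, let $\nabla^uf$ be the tensor of the $d^{|u|}$ partial derivatives of $f$ taken once with respect to one component of $\bsx_j$ for each $j\in u$.

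\begin{definition}
A function $f$ is \emph{smooth} if every $\nabla^uf$ exists, in any order of differentiation, and is continuous on a product of open neighbourhoods of the sets $\cx^{(j)}$. The \emph{order} of a smooth function that is not constant on $\cx^\otos$ is the largest $|u|$ for which $\nabla^uf$ does not vanish identically on $\cx^\otos$.
\end{definition}

The order is an integer $r\in\otos$, and additive functions have $r=1$. The class $\mathcal F_s$ of \cite{BM} requires every $\nabla^uf$ to be H\"older continuous with nonzero integral, so it contains only functions with $r=s$.

\subsection{Order of the Variance}

\begin{theorem}\label{thm:var}
Let $f$ be smooth of order $r\ge1$. For all sufficiently large $m$ and every homogeneous $(t,m,s)$-net,
\[
c\,\frac{m^{r-1}}{n^{1+2/d}}\le\sigma^2\le C\,\frac{m^{r-1}}{n^{1+2/d}}.
\]
\end{theorem}

\begin{remark}
Theorem 1 of \cite{BM} assumes that the covariance matrix of the centroids of the $b$ children of a level $k$ cell has smallest eigenvalue at least $cb^{-2k/d}$. That matrix has rank at most $b-1$, so the assumption fails whenever $b\le d$. Theorem \ref{thm:var} covers every split of the disk that satisfies sphericity. The same holds for a spherical triangle, which Lambert's equal-area projection maps diffeomorphically onto a planar domain.
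\end{remark}

\subsection{Rate of Convergence to Normality}

\begin{theorem}\label{thm:upper}
Under the assumptions of Theorem \ref{thm:var},
\[
\dK(W)\le C\times\begin{cases}
n^{-1/2},&r=1,\\
1/m,&r=2,\\
(\log m)/m^2,&r=3,\\
1/m^2,&r\ge4.
\end{cases}
\]
\end{theorem}

For $r\ge2$ the right side has the order of $\rho_r(m)$. The case $r=1$ reduces to the classical Berry--Esseen theorem and is included for completeness.

\begin{remark}
For $r\ge2$, smoothness enters only through the variance bound and the decay of the Haar coefficients of $f$; see Proposition \ref{prop:edge}. In the setting of Theorem 2 of \cite{BM}, the first is assumed and the second is proved in their Appendix B.1. So the rate $\rho_s(m)$ also holds under their hypotheses when $s\ge2$.
\end{remark}

\subsection{Optimality}

Theorem \ref{thm:upper} cannot be improved for any $r\ge2$, even for $t=0$. In the \emph{cyclic split} of $[0,1]^d$, cells are cut into $b$ equal slabs, labelled in increasing order, along the axes $1,2,\dots,d,1,2,\dots$ in turn.

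\begin{theorem}\label{thm:faure}
Let $2\le r\le s$ and let $b\ge s$ be prime. Give each $\cx^{(j)}=[0,1]^d$ the cyclic split, and let
\[
f(\bsx)=\prod_{j=1}^r\Bigl(x_{j1}+\dots+x_{jd}-\frac d2\Bigr).
\]
For the Faure $(0,m,s)$-net, $\dK(W)\asymp\rho_r(m)$ for all sufficiently large $m$.
\end{theorem}

For $r=2$ no special example is needed.

\begin{theorem}\label{thm:two}
Let $f$ be any smooth function of order $2$ and let $b$ be a prime power. For all sufficiently large $m$ and every digital $(t,m,s)$-net over $\Fb$, we have $\dK(W)\asymp1/m$.
\end{theorem}

\begin{example}
Two integrands on a product of two triangles are studied numerically in \cite{BM}. The first, $x_{11}x_{12}^2-x_{21}^3x_{22}^4$, is additive, so $\sigma^2\asymp n^{-2}$ and $\dK(W)=O(n^{-1/2})$. The second, $ye^y$ with $y=x_{11}x_{12}x_{21}x_{22}$, has order $2$. For it $\sigma^2\asymp n^{-2}\log n$, and $\dK(W)\asymp1/\log n$ for every digital net.
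\end{example}

\section{Background on Scrambled Geometric Nets}\label{sec:back}

We identify a number in $[0,1]$ with its sequence of digits in $\ints_b=\{0,\dots,b-1\}$. A \emph{word} $v$ is a finite string of digits, of length $|v|\ge0$. We count $v$ among its own prefixes. A \emph{box} of shape $\kappa\in\natu_0^s$ prescribes the first $\kappa_j$ digits of coordinate $j$ for each $j$, and we put $|\kappa|=\sum_j\kappa_j$.

The points $\bsa_1,\dots,\bsa_n$ form a $(t,m,s)$-net if every box with $|\kappa|=m-t$ contains $b^t$ of them. Then every box with $|\kappa|\le m-t$ contains exactly $b^{m-|\kappa|}$ points, and
\begin{equation}\label{eq:box}
\text{every box of shape $\kappa$ contains at most $b^{t+(m-|\kappa|)_+}$ points.}
\end{equation}
The net is \emph{digital} over $\Fb$ if its points are indexed by $\Fb^m$ and each digit is a linear function of the index; see \cite{DP}.

The nested uniform scramble \cite{Owen95} uses independent uniform permutations $\pi_{j,v}$ of $\ints_b$, one for each coordinate $j$ and word $v$. They define maps $g_j$ on words by
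\[
g_j(vc)=g_j(v)\,\pi_{j,v}(c),\qquad c\in\ints_b.
\]
The $g_j$ are independent uniformly distributed automorphisms of the tree of words.

A recursive split of $\cx^{(j)}$ assigns to each word of length $k$ a cell of level $k$ and volume $b^{-k}$. The empty word gets $\cx^{(j)}$, and each cell is the union of its $b$ children, which overlap in null sets. Component $j$ of $\bsx_i$ is the point to which the cells named by the prefixes of $g_j(a_{ij})$ shrink. Each $\bsx_i$ is uniformly distributed on $\cx^\otos$, and almost surely it lies in exactly the cells named by its scrambled digits \cite{BO}.

\section{Multiresolution and Gain Coefficients}\label{sec:multi}

This section restates the analysis of \cite{Owen97a,BO} in a form suited to higher moments.

\subsection{Multiresolution}

Let $E_{j,k}$ average a function over the level $k$ cells in the variable $\bsx_j$, and put $E_{j,-1}=0$. For $\ell\in\natu_0^s$ define
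\[
\Delta_\ell=\prod_{j=1}^s(E_{j,\ell_j}-E_{j,\ell_j-1}),\qquad u(\ell)=\{j:\ell_j>0\}.
\]
Then $f=\mu+\sum_{\ell\ne0}\Delta_\ell f$ is an orthogonal expansion in $L^2$.

A \emph{site} $\bsv=(v_j)_{j\in u}$ is a family of words indexed by a nonempty set $u\subseteq\otos$, its \emph{support}. Its \emph{level} $\ell$ has $\ell_j=|v_j|+1$ for $j\in u$ and $\ell_j=0$ otherwise. We write $i\in\bsv$ if $a_{ij}$ begins with $v_j$ for all $j\in u$, and we call $\bsv$ \emph{occupied} if there is such an $i$. For $c\in\ints_b^u$ put
\[
\psi_{\bsv,c}(\bsa)=\prod_{j\in u}\Bigl(1\{a_j\text{ begins with }v_jc_j\}-\frac1b\,1\{a_j\text{ begins with }v_j\}\Bigr),\qquad
M_{\bsv}(c)=\sum_{i=1}^n\psi_{\bsv,c}(\bsa_i).
\]
Let $F_{\bsv}(c)$ be the value of $\Delta_\ell f$ on the product of the cells $v_jc_j$. The tensors $M_{\bsv}$ and $F_{\bsv}$ sum to zero in each index. We have $n(\hat\mu-\mu)=\sum_{\bsv}Y_{\bsv}$, where
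\begin{equation}\label{eq:Y}
Y_{\bsv}=\sum_{i\in\bsv}\Delta_\ell f(\bsx_i)=\sum_{c}M_{\bsv}(c)\,F_{g\bsv}\bigl((\pi_{j,v_j}(c_j))_{j\in u}\bigr)
\end{equation}
and $g\bsv=(g_j(v_j))_{j\in u}$.

We call $\pi_{j,v_j}$, $j\in u$, the \emph{own permutations} of $\bsv$. The variable $Y_{\bsv}$ depends only on the permutations at prefixes of the $v_j$, and its average over any one own permutation is zero. In particular the $Y_{\bsv}$ are orthogonal.

\subsection{Variance and gain coefficients}

If $y,y',z,z'\in\real^b$ each sum to zero and $\pi$ is a uniform permutation, then
\begin{equation}\label{eq:perm}
\E\,\langle y,z\circ\pi\rangle\langle y',z'\circ\pi\rangle=\frac{\langle y,y'\rangle\langle z,z'\rangle}{b-1}.
\end{equation}
For a homogeneous net and $u=u(\ell)$, define the gain coefficient
\begin{equation}\label{eq:gain}
\Gamma_\ell=(b-1)^{-|u|}\sum_{w\subseteq u}(-1)^{|w|}b^{|u|-|w|}N_{\ell-\one_w},
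\end{equation}
where $\one_w$ is the indicator vector of $w$. Expanding the square and counting pairs of points gives
\[
\|M_{\bsv}\|^2=(1-1/b)^{|u|}\,\Gamma_\ell\,\#\{i\in\bsv\}.
\]
So $\Gamma_\ell\ge0$. The net property gives $\Gamma_\ell=0$ for $|\ell|\le m-t$, and \eqref{eq:box} gives $\Gamma_\ell\le C$ otherwise.

Let $q_\ell(\bsx)$ be the average of $(\Delta_\ell f)^2$ over the product of cells of levels $\ell-\one_u$ that contains $\bsx$. By \eqref{eq:Y} and \eqref{eq:perm}, the average of $Y_{\bsv}^2$ over the own permutations of $\bsv$ is
\begin{equation}\label{eq:own}
\E_{\mathrm{own}}Y_{\bsv}^2=\Gamma_\ell\sum_{i\in\bsv}q_\ell(\bsx_i).
\end{equation}
Taking expectations and summing recovers the variance formula of Owen \cite{Owen97a},
\begin{equation}\label{eq:varform}
\sigma^2=\frac1n\sum_{|\ell|>m-t}\Gamma_\ell\|\Delta_\ell f\|_2^2.
\end{equation}

\section{Proof of Theorem \ref{thm:var}}\label{sec:var}

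A single split may fail to separate some directions in $\real^d$. Sphericity forces a bounded number of consecutive splits to separate all of them, so we group the levels into windows.

\subsection{Supporting Lemmas}

Let $\bsz_{j,k}(\bsx_j)$ be the centroid of the level $k$ cell that contains $\bsx_j$. The following two lemmas are proved in Appendix \ref{app:geo}.

\begin{lemma}\label{lem:lin}
Let $f$ be smooth of order $r$. There are $k_*$ and a sequence $\omega(k)\to0$ such that, for every nonempty $u$ and all integers $k_j'>k_j\ge k_*$, $j\in u$,
\begin{equation}\label{eq:lin}
\Bigl|\prod_{j\in u}(E_{j,k_j'}-E_{j,k_j})f-\Bigl\langle\nabla^uf,\bigotimes_{j\in u}(\bsz_{j,k'_j}-\bsz_{j,k_j})\Bigr\rangle\Bigr|\le\omega\bigl(\min_jk_j\bigr)\,b^{-\sum_jk_j/d}.
\end{equation}
If $|u|=r$, then on $\cx^\otos$ the tensor $\nabla^uf$ depends only on $(\bsx_j)_{j\in u}$. Moreover, with $\alpha=1/d$ and some $A_0<\infty$,
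\begin{equation}\label{eq:decay}
\|\Delta_\ell f\|_\infty\le A_0b^{-\alpha|\ell|}\ \text{ for all }\ell\ne0,\qquad \Delta_\ell f=0\ \text{ if }|u(\ell)|>r.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:cov}
There are $K\ge1$ and $c>0$ with the following property. If $\bsx_j$ is uniform on a cell of level $k$, then every eigenvalue of the covariance matrix of $\bsz_{j,k+K}(\bsx_j)$ is at least $cb^{-2k/d}$.
\end{lemma}

\subsection{Completing the Proof of Theorem \ref{thm:var}}

There are at most $Ck^{r-1}$ levels with $|\ell|=k$ and $|u(\ell)|\le r$. So the upper bound follows from \eqref{eq:varform} and \eqref{eq:decay}, as in \cite{BO}.

For the lower bound, fix $u$ with $|u|=r$ and $\nabla^uf\not\equiv0$. Then $\int\|\nabla^uf\|^2>0$, because the domain is the closure of its interior. For $\kappa$ supported on $u$, define the window $\mathcal W(\kappa)=\kappa+\{1,\dots,K\}^u$. Its levels satisfy
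\[
\sum_{\ell\in\mathcal W(\kappa)}\Delta_\ell f=\prod_{j\notin u}E_{j,0}\prod_{j\in u}(E_{j,\kappa_j+K}-E_{j,\kappa_j})f .
\]
Apply \eqref{eq:lin}, and on each product of cells of levels $\kappa$ replace $\nabla^uf$ by its value $D$ at one point. The total error is $o(b^{-|\kappa|/d})$ as $\min_{j\in u}\kappa_j\to\infty$. The mean square of the main term over that product of cells is $D^{\mathsf T}(\bigotimes_{j\in u}\Sigma_j)D$, where the $\Sigma_j$ are the covariance matrices of Lemma \ref{lem:cov}. This is at least $c\|D\|^2b^{-2|\kappa|/d}$. Hence, for every large enough fixed $k_0$,
\begin{equation}\label{eq:window}
\sum_{\ell\in\mathcal W(\kappa)}\|\Delta_\ell f\|_2^2\ge cb^{-2|\kappa|/d}\qquad\text{whenever }\min_{j\in u}\kappa_j\ge k_0 .
\end{equation}

Now take such a $\kappa$ with $|\kappa|=m$. The numbers $N_{\kappa+iK\one_u}$, $0\le i\le b^t$, are nonincreasing and lie in $\{1,\dots,b^t\}$. So two consecutive ones are equal, say those at $\kappa'$ and $\kappa'+K\one_u$. By monotonicity $N$ is constant between these two shapes, and \eqref{eq:gain} gives $\Gamma_\ell=N_{\kappa'}\ge1$ for all $\ell\in\mathcal W(\kappa')$.

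For large $m$ there are at least $cm^{r-1}$ choices of $\kappa$, and a given $\ell$ arises from at most $b^tK^r$ of them. Put $H=rb^tK$. From \eqref{eq:window} we get
\begin{equation}\label{eq:bulk}
\sum_{\substack{u(\ell)=u,\ \min_{j\in u}\ell_j>k_0\\ m<|\ell|\le m+H}}\Gamma_\ell\|\Delta_\ell f\|_2^2\ge c\,m^{r-1}n^{-2/d}
\end{equation}
for large $m$, with $c$ independent of $k_0$. Together with \eqref{eq:varform}, this proves the theorem. \hfill$\square$

\section{Hermite Moments and Proof of Theorem \ref{thm:upper}}\label{sec:upper}

In this section we assume only that the net is homogeneous, that \eqref{eq:decay} holds for some $\alpha\in(0,1]$ and $2\le r\le s$, and that
\begin{equation}\label{eq:varlow}
\sigma^2\ge a_0\,m^{r-1}n^{-1-2\alpha}
\end{equation}
for some $a_0>0$. Constants, including the threshold for ``large $m$'', depend only on $b,s,t,\alpha,A_0,a_0$. In particular $f$ may depend on $m$.

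From now on, sums over sites and levels are restricted to $|u(\ell)|\le r$ and $m-t<|\ell|\le2m$. We call $h=|\ell|-m$ the \emph{excess}. Define
\[
(n\tilde\sigma)^2=\sum_{\bsv}\E Y_{\bsv}^2,\qquad \xi_{\bsv}=\frac{Y_{\bsv}}{n\tilde\sigma},\qquad \Wt=\sum_{\bsv}\xi_{\bsv},\qquad \eta_p=\E H_p(\Wt),
\]
where $H_p$ is the monic Hermite polynomial for the standard normal law. Thus $\eta_0=1$, $\eta_1=\eta_2=0$ and $\eta_4=\E\Wt^4-3$. By \eqref{eq:varform}, the levels with $|\ell|>2m$ carry a fraction $O(n^{-2\alpha})$ of the variance, so
\begin{equation}\label{eq:trunc}
\|W-\Wt\|_2\le Cn^{-\alpha}.
\end{equation}
Each retained site contains at most $b^{t+s}$ points. Therefore
\begin{equation}\label{eq:env}
|\xi_{\bsv}|\le\bar\xi_{\bsv}:=Cn^{-1/2}m^{-(r-1)/2}\,b^{-\alpha h}\,1\{\bsv\text{ is occupied}\},\qquad \sum_{\bsv}\bar\xi_{\bsv}^2\le C.
\end{equation}

We shall prove the following Edgeworth expansion.

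\begin{propo}\label{prop:edge}
Under these assumptions and for large $m$, we have $|\eta_p|\le C\rho_r(m)$ for $3\le p\le8$, and
\[
\sup_x\Bigl|\Prob(W\le x)-\Phi(x)+\Phi'(x)\sum_{p=3}^8\frac{\eta_p}{p!}H_{p-1}(x)\Bigr|\le Cm^{-17/8}.
\]
\end{propo}

The functions $\Phi'H_2,\dots,\Phi'H_7$ are bounded and linearly independent. So the proposition implies
\begin{equation}\label{eq:twosided}
c|\eta_4|-Cm^{-17/8}\le\dK(W)\le C\rho_r(m).
\end{equation}

\subsection{Supporting Lemmas}

Moments of $\Wt$ are sums over tuples $(\bsv^1,\dots,\bsv^p)$ of sites, $p\ge2$. An \emph{entry} is a pair $(\nu,j)$ with $j$ in the support of $\bsv^\nu$. It has word $v^\nu_j$ and level $|v^\nu_j|+1$.

\begin{definition}
A \emph{pattern} specifies the $p$ supports, divides the entries of each coordinate $j$ into groups, and marks at least two entries of each group as \emph{top}. A tuple \emph{fits} the pattern if it has these supports and, in each group, the top entries share one word and the other words are proper prefixes of it.

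The \emph{graph} of a pattern is a multigraph on $\{1,\dots,p\}$. Each group with exactly two top entries $(\nu,j)$ and $(\nu',j)$ gives an edge $\nu\nu'$ of colour $j$. Entries that are not ends of an edge are \emph{loose}. A \emph{twin} is a component with two vertices and no loose entry. The pattern is \emph{exceptional} if its graph is connected and $r$-regular, and either $p=3$, or $p=4$ and the graph is bipartite.
\end{definition}

There are at most $p^{Cp}$ patterns. A word in coordinate $j$ of a tuple is \emph{maximal} if it is not a proper prefix of another word in that coordinate. The tuple is \emph{covered} if every maximal word occurs at least twice in its coordinate. A covered tuple has a \emph{canonical pattern}, with one group for each maximal word; every entry joins the group of the first maximal word of which its own word is a prefix.

\begin{lemma}\label{lem:count}
Let $Z$ be the sum of $\prod_\nu\bar\xi_{\bsv^\nu}$ over the tuples that fit a given pattern. For a component of its graph with $q$ vertices and $e$ edges, put $\delta=qr/2-e\ge0$ and
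\[
\gamma=\begin{cases}
\delta+q/2&\text{if it is not bipartite},\\
\delta+q/2-1&\text{if it is bipartite with equal sides},\\
2+q/2&\text{if it is bipartite with unequal sides}.
\end{cases}
\]
Then $Z\le C^pm^{-\sum\gamma}$, where the sum is over the components. In particular $Z\le C^p$. Furthermore:
\begin{enumerate}
\item[(i)] If there is no twin, then $Z\le C^pm^{-p/4}$.
\item[(ii)] If there is no twin, $p\ge3$, and the pattern is not exceptional, then $Z\le C^pm^{-2}$.
\item[(iii)] Fix $j$ and a word $w$ of length $L\le m-t$. The tuples in which every site has a $j$th word beginning with $w$ contribute at most $C^pm^{sp}b^{-pL/2}$ to $Z$.
\end{enumerate}
\end{lemma}

For exceptional patterns we need cancellation.

\begin{lemma}\label{lem:exc}
The sum of $\E\prod_\nu\xi_{\bsv^\nu}$ over the covered tuples with a given exceptional canonical pattern is $O(\rho_r(m))$.
\end{lemma}

\begin{lemma}\label{lem:herm}
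Let $P=2\lceil(\log m)^2\rceil$ and let $m$ be large. Then $|\eta_p|\le p^{Cp}m^{-p/4}$ for $3\le p\le P$. For $3\le p\le8$,
\begin{equation}\label{eq:etaexc}
\eta_p=\sum\nolimits^{\mathrm{exc}}\E\prod_{\nu=1}^p\xi_{\bsv^\nu}+O(m^{-2}),
\end{equation}
where the sum is over the covered tuples whose canonical pattern is exceptional.
\end{lemma}

Lemmas \ref{lem:count} and \ref{lem:herm} are proved in Appendix \ref{app:count}, and Lemma \ref{lem:exc} in Appendix \ref{app:exc}.

\subsection{Proof of Proposition \ref{prop:edge}}

The bound on $\eta_3,\dots,\eta_8$ follows from \eqref{eq:etaexc} and Lemma \ref{lem:exc}. Put $\theta_0=\sqrt P/20$ and
\[
G(x)=\Phi(x)-\Phi'(x)\sum_{p=3}^8\frac{\eta_p}{p!}H_{p-1}(x),\qquad
\hat G(\theta)=\int e^{\ii\theta x}dG(x)=e^{-\theta^2/2}\sum_{p=0}^8\frac{\eta_p(\ii\theta)^p}{p!}.
\]

\emph{Small frequencies.} Let $\zeta$ be a standard normal variable independent of $\Wt$, and recall that $\|\zeta\|_p\le\sqrt p$. For large $m$, Lemma \ref{lem:herm} gives $|\eta_p|\le1$ for all $p\le P$. Hence
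\[
\E\Wt^P=\sum_{p=0}^P\binom Pp\eta_p\,\E\zeta^{P-p}\le(1+\sqrt P)^P .
\]
The function $\theta\mapsto e^{\theta^2/2}\E e^{\ii\theta\Wt}=\E e^{\theta(\zeta+\ii\Wt)}$ has Taylor coefficients $\ii^p\eta_p/p!$. Its $P$th derivative is bounded in modulus by
\[
\E(|\zeta|+|\Wt|)^Pe^{\theta\zeta}=e^{\theta^2/2}\,\E(|\zeta+\theta|+|\Wt|)^P\le e^{\theta^2/2}(3\sqrt P+|\theta|)^P.
\]
Taylor's theorem and $P!\ge(P/e)^P$ give, for $|\theta|\le\theta_0$,
\[
\Bigl|\E e^{\ii\theta\Wt}-e^{-\theta^2/2}\sum_{p<P}\frac{\eta_p(\ii\theta)^p}{p!}\Bigr|\le\frac{|\theta|^P(3\sqrt P+|\theta|)^P}{P!}\le|\theta|\,2^{-P}.
\]
For $9\le p<P$ we have $|\eta_p\theta^p|\le|\theta|(P^C\theta_0m^{-1/4})^p$, and $P^C\theta_0$ is at most a power of $\log m$. Therefore
\begin{equation}\label{eq:small}
|\E e^{\ii\theta\Wt}-\hat G(\theta)|\le C|\theta|\bigl(m^{-17/8}e^{-\theta^2/2}+2^{-P}\bigr),\qquad|\theta|\le\theta_0 .
\end{equation}

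\emph{Large frequencies.} Let $L=\lfloor m/(2s)\rfloor$. For large $m$, every retained level has some $\ell_j>L$. So there is a $j$ for which the sum $U$ of the $\xi_{\bsv}$ with $\ell_j>L$ has variance $\varsigma^2\in[1/s,1]$. The variable $U/\varsigma$ is the variable $\Wt$ that belongs to the function $\sum_{\ell_j>L}\Delta_\ell f$. That function satisfies \eqref{eq:decay}, and \eqref{eq:varlow} with $a_0/(2s)$. So \eqref{eq:small} applies to $U/\varsigma$ at the point $\varsigma\theta_0$. Since $\theta_0^2\asymp(\log m)^2$, we get
\[
|\E e^{\ii\theta_0U}|\le C\theta_0^8e^{-\theta_0^2/(2s)}+C\theta_02^{-P}\le Cm^{-4}.
\]

Let $\mathcal G$ be generated by all permutations except the $\pi_{j,v}$ with $|v|\ge L$. Then $\Wt-U$ is $\mathcal G$-measurable. Write $U=\sum_{|w|=L}U_w$, where $U_w$ collects the sites whose $j$th word begins with $w$. Given $\mathcal G$, the $U_w$ are independent and centred. Only covered tuples contribute to $\E U_w^4$, so Lemma \ref{lem:count}(iii) gives $\E U_w^4\le Cm^{4s}b^{-2L}$. Hence
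\[
\varepsilon:=\sum_w\E|U_w|^3\le Cm^{3s}b^{-L/2}.
\]
Put $V=\E(U^2\mid\mathcal G)$. Replacing the $U_w$ one at a time by normal variables with the same conditional variances gives
\[
\E\bigl|\E(e^{\ii\theta U}\mid\mathcal G)-e^{-\theta^2V/2}\bigr|\le|\theta|^3\varepsilon .
\]
Since $\E e^{-\theta^2V/2}$ decreases in $|\theta|$, for $\theta_0\le|\theta|\le m^3$ we obtain
\begin{equation}\label{eq:large}
|\E e^{\ii\theta\Wt}|\le\E e^{-\theta_0^2V/2}+m^9\varepsilon\le|\E e^{\ii\theta_0U}|+2m^9\varepsilon\le Cm^{-4}.
\end{equation}
In this range also $|\hat G(\theta)|\le Cm^{-4}$.

\emph{Smoothing.} Esseen's inequality \cite[Section XVI.3]{Feller} states that, for every $T>0$,
\[
\sup_x|\Prob(W\le x)-G(x)|\le\frac1\pi\int_{-T}^T\frac{|\E e^{\ii\theta W}-\hat G(\theta)|}{|\theta|}\,d\theta+\frac{24\sup|G'|}{\pi T}.
\]
Take $T=m^3$. By \eqref{eq:trunc}, replacing $W$ by $\Wt$ changes the integral by at most $Cm^3n^{-\alpha}$. Now \eqref{eq:small} and \eqref{eq:large} finish the proof. \hfill$\square$

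\subsection{Completing the Proof of Theorem \ref{thm:upper}}

For $r\ge2$, Lemma \ref{lem:lin} and Theorem \ref{thm:var} give \eqref{eq:decay} and \eqref{eq:varlow} with $\alpha=1/d$, and \eqref{eq:twosided} applies.

For $r=1$ we have $f=\mu+\sum_jf_j(\bsx_j)$, where each $f_j$ has mean zero. For a word $w$ of length $m-t$, let $Z_{j,w}$ be the sum of $f_j-E_{j,m-t}f_j$ over the $b^t$ points whose $j$th component lies in cell $w$. Then $n(\hat\mu-\mu)=\sum_{j,w}Z_{j,w}$, and $|Z_{j,w}|\le Cn^{-1/d}$ by \eqref{eq:decay}.

Given the permutations at words shorter than $m-t$, the $Z_{j,w}$ are independent and centred. By homogeneity, all occupied words of a given length in coordinate $j$ have equally many occupied children. So the configurations of points below any two words of length $m-t$ differ by a tree automorphism. The conditional law of $Z_{j,w}$ therefore does not depend on the conditioning, and the $Z_{j,w}$ are independent. The Berry--Esseen theorem and Theorem \ref{thm:var} give $\dK(W)\le Cn^{-1/d}/(n\sigma)\le Cn^{-1/2}$. \hfill$\square$

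\section{Specific Nets}\label{sec:lower}

By \eqref{eq:twosided}, Theorems \ref{thm:faure} and \ref{thm:two} follow once we show that $\eta_4\ge c\rho_r(m)$ in each case.

\subsection{Proof of Theorem \ref{thm:faure}}

The points of the Faure net \cite{Faure} are indexed by the polynomials over $\Fb$ of degree less than $m$. The digits of coordinate $j$ are the coefficients of the polynomial in powers of $T-\alpha_j$, where $\alpha_j=j-1$. Only the coordinates $j\le r$ matter here.

\emph{Step 1: a multilinear form.} If $\bsx_j$ has digits $c_1,c_2,\dots$ in the cyclic split, then
\[
x_{j1}+\dots+x_{jd}-\frac d2=\sum_{k\ge1}b^{-\lceil k/d\rceil}\Bigl(c_k-\frac{b-1}2\Bigr).
\]
Let $X_j(vc)$ be the positive multiple of $\pi_{j,v}(c)-(b-1)/2$ for which $\E X_j(vc)X_j(vc')=1\{c=c'\}-1/b$. Write $a[k]$ for the first $k$ digits of $a$. By Theorem \ref{thm:var},
\[
\Wt=\sum_{\substack{\ell\in\natu^r\\m<|\ell|\le2m}}\beta_\ell\sum_{i=1}^n\prod_{j=1}^rX_j(a_{ij}[\ell_j]),\qquad\beta_\ell\asymp n^{-1/2}m^{-(r-1)/2}b^{-h/d}.
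\]
Variables $X_j$ at words of different lengths are uncorrelated. Put $\chi(x)=e^{2\pi\ii x/b}$. For words $y,y'$ of length $k$,
\begin{equation}\label{eq:fourier}
\E X_j(y)X_j(y')=b^{-k}\sum_{\kappa\in\Fb^k,\ \kappa_k\ne0}\chi\bigl(\kappa\cdot(y-y')\bigr).
\end{equation}
Let $\kappa^j\in\Fb^{\ell_j}$ have nonzero last component for each $j\le r$. Since the net is digital, the sum $\sum_i\chi(\sum_j\kappa^j\cdot a_{ij}[\ell_j])$ equals $n$ or $0$. When it equals $n$, we call $(\kappa^1,\dots,\kappa^r)$ a \emph{dual vector} of level $\ell$.

\emph{Step 2: reduction to a conditional variance.} A mixed fourth moment of the variables $X_j$ is a sum of four terms. Three are products of covariances, one for each pairing of the four factors, and we label them $1,2,3$. The fourth is the joint cumulant, labelled $*$. It is bounded, and it vanishes unless the four words have the same parent. Multiplying over $j$ gives
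\[
\E\Wt^4=\sum_{\epsilon\in\{1,2,3,*\}^r}I(\epsilon),\qquad I(1,\dots,1)=I(2,\dots,2)=I(3,\dots,3)=1.
\]
If $\epsilon$ has no $*$, insert \eqref{eq:fourier} and sum over the four point indices. Each of these sums is $n$ or $0$, so $I(\epsilon)\ge0$.

Suppose that $\epsilon$ has $k\ge1$ stars. Then $|I(\epsilon)|\le CZ$, for the pattern with one group of four top entries in each starred coordinate and two groups of two in every other coordinate. We apply Lemma \ref{lem:count}. If two different pairings occur, the graph is connected with $\delta=2k$, and $Z=O(m^{-3})$. If exactly one pairing occurs, there are two components with $\delta=k$, and $Z=O(m^{-2k})$. If none occurs, the vertices are isolated and $Z=O(m^{-10})$.

Let $V_j=\E(\Wt^2\mid g_j)$ and fix a pairing $e\in\{1,2,3\}$. Then $\var V_j$ is the sum of $I(\epsilon)$ over the $\epsilon$ with $\epsilon_j\ne e$ and $\epsilon_{j'}=e$ for all $j'\ne j$. For $r\ge3$ these sets of $\epsilon$ are disjoint for different $(j,e)$, and they contain every starred term that was not bounded by $O(m^{-3})$ above. So $\eta_4\ge3\sum_j\var V_j-Cm^{-3}$. For $r=2$ we use only $j=1$ and bound the other starred terms by $Cm^{-2}$. In both cases
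\begin{equation}\label{eq:V1}
\eta_4\ge3\var V_1-o(\rho_r(m)).
\end{equation}

\emph{Step 3: dual vectors with few first components.} Let $|\ell|=m+1$ and put $R=\prod_{j\le r}(T-\alpha_j)^{-\ell_j}$. Let $\kappa^j_i$ be the coefficient of $(T-\alpha_j)^{-i}$ in the Laurent expansion of $R$ at $\alpha_j$, for $1\le i\le\ell_j$. The last of these is nonzero. The product of $R$ with a polynomial of degree less than $m$ has degree at most $-2$, so its residues sum to zero. This says exactly that $(\kappa^1,\dots,\kappa^r)$ is a dual vector of level $\ell$.

Now fix $\ell_1=k\le m/2$. The vector $\kappa^1$ lists the coefficients of $\prod_{j\ge2}(T-\alpha_j)^{-\ell_j}$ modulo $T^k$. Let $q$ be the power of $b$ with $k\le q<bk$. For $j\ge2$, the polynomial $(T-\alpha_j)^q=T^q-\alpha_j$ is a nonzero constant modulo $T^k$. So, up to a nonzero scalar, $\kappa^1$ depends only on $\ell_2,\dots,\ell_r$ modulo $q$, and the sum of these levels is fixed. Thus the $\binom{m-k}{r-2}\ge cm^{r-2}$ dual vectors just constructed have their first components in a set $\mathcal K_k$ with
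\[
|\mathcal K_k|\le b(bk)^{r-2}.
\]

\emph{Step 4: the variance of $V_1$.} The vectors $X_v=(X_1(vc))_{c\in\ints_b}$ are independent and centred, and their covariance is the identity on the vectors that sum to zero. We can write $V_1=\sum_{v,v'}X_v^{\mathsf T}Q_{vv'}X_{v'}$, where $Q$ is positive semidefinite and each block $Q_{vv'}$ has zero row and column sums. The terms belonging to distinct unordered pairs $v\ne v'$ are uncorrelated with each other and with the diagonal terms. So, in terms of the Hilbert--Schmidt norm,
\[
\var V_1\ge2\sum_{v\ne v'}\|Q_{vv'}\|_\HS^2 .
\]

Let $Q^{(k)}$ consist of the blocks with $|v|=|v'|=k-1$. The vectors $z_\kappa=(b^{-k/2}\chi(\kappa\cdot y))_{|y|=k}$, $\kappa\in\mathcal K_k$, are orthonormal. By \eqref{eq:fourier},
\[
z_\kappa^*Q^{(k)}z_\kappa=\sum_{\ell:\ \ell_1=k}\beta_\ell^2\,b^{-|\ell|}n^2\,\#\{\text{dual vectors of level $\ell$ with }\kappa^1=\kappa\}.
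\]
For $|\ell|=m+1$ the weight $\beta_\ell^2b^{-|\ell|}n^2$ has order $m^{1-r}$. So Step 3 gives $\sum_{\kappa\in\mathcal K_k}z_\kappa^*Q^{(k)}z_\kappa\ge c/m$. By the Cauchy--Schwarz inequality,
\[
\|Q^{(k)}\|_\HS^2\ge\frac{c}{m^2|\mathcal K_k|}\ge c\,m^{-2}k^{2-r}.
\]
On the other hand, $\tr Q_{vv}=\sum_{\bsv:\,v_1=v}\E\xi_{\bsv}^2\le Cb^{-k}/m$ by \eqref{eq:env}. So the diagonal blocks contribute at most $Cb^{-k}m^{-2}$ to $\|Q^{(k)}\|_\HS^2$. For a large fixed $k_0$ it follows that
\[
\var V_1\ge\frac1{m^2}\sum_{k_0\le k\le m/2}\bigl(ck^{2-r}-Cb^{-k}\bigr)\ge c\rho_r(m).
\]
With \eqref{eq:V1}, this proves the theorem. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:two}}

Call a pair $x=(j,v)$ a \emph{node}, and let $\E_x$ average over the permutation at $x$. Write $\xi_{xy}$ for $\xi_{\bsv}$ when $\bsv$ consists of the two nodes $x$ and $y$, and put $\xi_{xy}=0$ if they do not form a retained site. Define the random positive semidefinite matrix $Q$ and the number $\Lambda$ by
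\[
Q(x,x')=\sum_y\E_y(\xi_{xy}\xi_{x'y}),\qquad\Lambda=\sum_{x\ne x'}\E\,Q(x,x')^2 .
\]

Expand the square in $\Lambda$ as a sum over $x,x',y,y'$. Call two nodes comparable if they lie in the same coordinate and one word is a prefix of the other. If no two of the four nodes are comparable, the term equals $\E\,\xi_{xy}\xi_{x'y}\xi_{x'y'}\xi_{xy'}$. For $r=2$ these are exactly the exceptional quadruples whose graph is one given labelled four-cycle, and there are three such cycles. Every other term comes from a covered quadruple whose graph is a proper subgraph of the four-cycle. By Lemma \ref{lem:count}(ii), those terms sum to $O(m^{-2})$. So \eqref{eq:etaexc} gives
\[
\eta_4=3\Lambda+O(m^{-2}),
\]
and it remains to show that $\Lambda\ge c/m$.

We may assume that $\nabla^uf\not\equiv0$ for $u=\{1,2\}$. Let $\ell=(k,k',0,\dots,0)$ be one of the levels in \eqref{eq:bulk}. Let $Q^{(k)}$ be the restriction of $Q$ to the nodes $(1,v)$ with $|v|=k-1$. Define $Q^{(k,k')}$ in the same way, but summing only over $y=(2,v')$ with $|v'|=k'-1$. Both $Q^{(k,k')}$ and $Q^{(k)}-Q^{(k,k')}$ are positive semidefinite, so $\|Q^{(k,k')}\|_\HS\le\|Q^{(k)}\|_\HS$. We show that $Q^{(k,k')}$ is close to having bounded rank.

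Arrange the tensors $M_{\bsv}$ and $F_{\bsv}$ of level $\ell$ into $b^k\times b^{k'}$ matrices $M$ and $F$. The matrix of point counts in the boxes of shape $\ell$ is a multiple of the indicator of a subspace of $\Fb^k\times\Fb^{k'}$. By \eqref{eq:box}, this subspace has codimension at most $H+t$. Its indicator is thus a combination of at most $b^{H+t}$ characters, each a matrix of rank one. The matrix $M$ arises from the counts by a projection on each side, so its rank is at most $b^{H+t}$.

Given $\varepsilon>0$, choose $k_0$ in \eqref{eq:bulk} large. Apply \eqref{eq:lin}, and replace $\nabla^uf$ by a constant on each product of cells of level $k_0$. This gives $F=F^0+F^1$, where $F^0$ has rank at most $db^{k_0}$ and the entries of $F^1$ are at most $\varepsilon b^{-|\ell|/d}$ in modulus.

Now $Q^{(k,k')}$ is the Gram matrix of the vectors $z_x=(\xi_{xy})_y$, where component $y$ is viewed as a function of the permutation at $y$. By \eqref{eq:Y}, for $x=(1,v)$ and $y=(2,v')$,
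\[
\xi_{xy}=\frac1{n\tilde\sigma}\sum_{c,c'}M(vc,v'c')\,F\bigl(g_1(vc),g_2(v'c')\bigr).
\]
Split $z_x=z_x^0+z_x^1$ according to $F=F^0+F^1$. Writing $M$ and $F^0$ as sums of matrices of rank one shows that the $z_x^0$ span a space of dimension at most $R_0=db^{k_0+H+t}$. As in \eqref{eq:env}, $\sum_x\|z_x^1\|^2\le C\varepsilon^2/m$. Projecting each $z_x$ on that space and on its complement gives
\[
\tr Q^{(k,k')}\le R_0^{1/2}\|Q^{(k,k')}\|_\HS+C\varepsilon^2/m .
\]

Take expectations and sum over the levels in \eqref{eq:bulk}. The sum on the left is their share of $\var\Wt$, which is at least a constant independent of $k_0$. There are at most $H$ such levels for each $k\le m+H$. For a small fixed $\varepsilon$ we obtain $\sum_{k\le m+H}\E\|Q^{(k)}\|_\HS\ge c$, and hence
\[
\sum_{k\le m+H}\E\|Q^{(k)}\|_\HS^2\ge c/m .
\]
Finally, by \eqref{eq:box} and \eqref{eq:env}, the diagonal entries of $Q^{(k)}$ are at most $Cb^{-k}/m$ for $k\le m+H$. They contribute $O(m^{-2})$ to the last sum. Thus $\Lambda\ge c/m$. \hfill$\square$

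\section{Discussion}\label{sec:disc}

Informally, the error of a digital net for an integrand of order $2$ behaves like a sum of about $m$ products of normal variables. The effective sample size in the central limit theorem is then $\log n$. For $r\ge3$ there are about $m^{r-1}$ such terms, but terms that are coarse in one coordinate can share a factor. Lemma \ref{lem:bessel} limits this sharing for every net, and the periodicity in Step 3 of Section \ref{sec:lower} shows that Faure nets reach the limit.

Some questions are not settled here. For $r\ge3$ our rate is optimal over the class of nets, but we have not determined the rate for an individual family such as Sobol' nets. We make no claim of optimality for $r=1$. Homogeneity is used to make the sum of the conditional variances \eqref{eq:own} nearly constant, and we do not treat nets without it. Finally, we have not tracked the dependence of the constants on $s$ and $t$.

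\appendix

\section{Proofs of the Geometric Lemmas}\label{app:geo}

\begin{proof}[Proof of Lemma \ref{lem:lin}]
Choose $k_*$ so that the convex hulls of the cells of level $k_*$ lie in compact subsets of the neighbourhoods on which $f$ is smooth. The value of $\prod_{j\in u}(E_{j,k'_j}-E_{j,k_j})f$ at $\bsx$ is the average of the mixed difference of $f$ between $\bsy_j$ and $\bsy'_j$, $j\in u$. Here $\bsy_j$ and $\bsy'_j$ are independent and uniform on the cells of levels $k_j$ and $k_j'$ that contain $\bsx_j$. The mixed difference equals
\[
\int_{[0,1]^u}\Bigl\langle\nabla^uf\bigl((\bsy_j+\tau_j(\bsy'_j-\bsy_j))_{j\in u},(\bsx_j)_{j\notin u}\bigr),\ \bigotimes_{j\in u}(\bsy'_j-\bsy_j)\Bigr\rangle\,d\tau,
\]
and $\|\bsy'_j-\bsy_j\|\le C_0b^{-k_j/d}$. Replace the gradient by $\nabla^uf(\bsx)$, use uniform continuity, and average. This gives \eqref{eq:lin}.

For the bound in \eqref{eq:decay}, apply \eqref{eq:lin} with $u=\{j:\ell_j>k_*\}$ if that set is nonempty. The other factors of $\Delta_\ell$ have norm at most $2$ on bounded functions, and their levels are bounded.

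If $|u|>r$, integrating $\nabla^uf=0$ along paths in the sets $\cx^{(j)}$ shows that all mixed differences in the variables of $u$ vanish. So $\Delta_\ell f=0$ when $u(\ell)=u$. If $|u|=r$ and $j\notin u$, integrating $\nabla^{u\cup\{j\}}f=0$ along a path shows that $\nabla^uf$ does not depend on $\bsx_j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cov}]
Let $e$ be a unit vector. The cell lies in a cube of side $C_0b^{-k/d}$ with one edge parallel to $e$. So it meets a slab $\{|e\cdot\bsx_j-y|\le\varepsilon b^{-k/d}\}$ in volume at most $2\varepsilon C_0^{d-1}b^{-k}$. For $\varepsilon=C_0^{1-d}/4$ this is half the volume of the cell. Hence $\var(e\cdot\bsx_j)\ge\varepsilon^2b^{-2k/d}/2$. The variance of $e\cdot\bsx_j$ within a cell of level $k+K$ is at most $C_0^2b^{-2(k+K)/d}$. By the law of total variance,
\[
\var\bigl(e\cdot\bsz_{j,k+K}(\bsx_j)\bigr)\ge\bigl(\varepsilon^2/2-C_0^2b^{-2K/d}\bigr)b^{-2k/d}.
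\]
Now take $K$ large.
\end{proof}

\section{Counting Tuples of Sites}\label{app:count}

\begin{proof}[Proof of Lemma \ref{lem:count}]
First fix the levels of all entries. Let $h_\nu$ be the excess of $\bsv^\nu$, and let $y_\nu$ be the sum of the levels of its loose entries. Let $\mathcal N$ be the number of tuples of occupied sites that have these levels and fit the pattern. Such a tuple is determined by the top words of its groups. We bound $\mathcal N$ in two ways.

If every summation variable occurs in at least two of the nonnegative functions $G_\nu$, then $\sum\prod_\nu G_\nu\le\prod_\nu\|G_\nu\|_{\ell^2}$. This is a form of Finner's inequality \cite{Finner}. It follows by summing out one variable at a time, using Cauchy--Schwarz for two factors and $\|\cdot\|_{\ell^\infty}\le\|\cdot\|_{\ell^2}$ for the others. Take the top words as variables, and let $G_\nu$ indicate that the box prescribed by the top entries of $\bsv^\nu$ contains a point. Then $\|G_\nu\|_{\ell^2}^2\le n$, so
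\begin{equation}\label{eq:N1}
\mathcal N\le n^{p/2}.
\end{equation}
In the situation of (iii), we may use only the $nb^{-L}$ points whose $j$th coordinate begins with $w$. This gives $\mathcal N\le(nb^{-L})^{p/2}$. There are at most $(2m+1)^{sp}$ choices of levels, so (iii) follows.

For the second bound, a group whose top entries have level $\lambda$ has at most $b^\lambda$ choices of top word. If it has $k\ge3$ top entries, then $\lambda\le k\lambda/2-k\lambda/6$. So in every group, $\lambda$ is at most half the sum of all levels minus one sixth of the sum of the loose levels. Hence
\begin{equation}\label{eq:N2}
\mathcal N\le n^{p/2}\prod_\nu b^{h_\nu/2-y_\nu/6}.
\end{equation}
Combine \eqref{eq:N1} and \eqref{eq:N2} with exponents $1-\alpha$ and $\alpha$, and recall that $h_\nu>-t$. By \eqref{eq:env}, the given levels contribute to $Z$ at most
\begin{equation}\label{eq:weight}
C^pm^{-p(r-1)/2}\prod_\nu b^{-\alpha(|h_\nu|+y_\nu)/6}.
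\end{equation}

Now sum over the levels, letting each loose entry and each edge have its own. The sum factors over the components. Consider a component with $q$ vertices and $e$ edges. Once the excesses and the loose levels are fixed, the edge levels $x_\epsilon\in\{1,\dots,2m\}$ satisfy
\begin{equation}\label{eq:system}
\sum_{\epsilon\ni\nu}x_\epsilon=m+h_\nu-y_\nu\qquad\text{for each vertex }\nu .
\end{equation}
The unsigned incidence matrix of a connected multigraph has rank $q-1$ if the graph is bipartite, and rank $q$ otherwise. So \eqref{eq:system} has at most $(2m)^{e-q+1}$ or $(2m)^{e-q}$ solutions, respectively. The weights in \eqref{eq:weight} sum to at most $C^q$ over the excesses and loose levels. Since $e-q-q(r-1)/2=-\delta-q/2$, this gives the first two values of $\gamma$.

Suppose the component is bipartite with unequal sides; this includes an isolated vertex. Summing \eqref{eq:system} over each side gives the same total, which forces $\sum_\nu(|h_\nu|+y_\nu)\ge m$. Half of the decay in \eqref{eq:weight} then supplies an extra factor $b^{-\alpha m/12}\le Cm^{-3}$. This gives the third value of $\gamma$.

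A component with two vertices that is not a twin has $\delta\ge1$. So every component other than a twin has $\gamma\ge\max(1,q/4)$. This proves (i), and also (ii) when there are at least two components. A single component with $q\ge3$ has $\gamma<2$ only if $\delta=0$ and either $q=3$, or $q=4$ and it is bipartite. These are the exceptional patterns, so (ii) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:herm}]
We use a product expansion in the spirit of McLeish \cite{McLeish}. Put $\tau_{\bsv}=\E_{\mathrm{own}}\xi_{\bsv}^2\le\bar\xi_{\bsv}^2$ and $S=\sum_{\bsv}\tau_{\bsv}$. Then $\E S=1$ and $S\le C$. By \eqref{eq:own},
\[
S=(n\tilde\sigma)^{-2}\sum_\ell\Gamma_\ell\sum_{i=1}^nq_\ell(\bsx_i),\qquad0\le q_\ell\le A_0^2b^{-2\alpha|\ell|}.
\]
Formula \eqref{eq:varform}, applied to $q_\ell$, shows that the inner sum has standard deviation at most $Cn^{1/2}b^{-2\alpha|\ell|}$. Summing over $\ell$ gives
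\begin{equation}\label{eq:S}
\|S-1\|_2\le Cn^{-1/2}.
\end{equation}

Let $H_p(x;\tau)=\E(x+\ii\sqrt\tau\zeta)^p$ with $\zeta$ standard normal, so that $\sum_pH_p(x;\tau)z^p/p!=e^{zx-\tau z^2/2}$. Multiply these generating functions over the sites and compare coefficients. This gives
\begin{equation}\label{eq:product}
H_p(\Wt;S)=\sum_{(\bsv^1,\dots,\bsv^p)}\ \prod_{\bsv}H_{k(\bsv)}(\xi_{\bsv};\tau_{\bsv}),
\end{equation}
where $k(\bsv)$ is the number of times that $\bsv$ occurs in the tuple. Each summand is at most $(1+\sqrt p)^p\prod_\nu\bar\xi_{\bsv^\nu}$ in modulus.

Two kinds of summand have mean zero. If the tuple is not covered, the permutation at some maximal word enters only one factor, which is $H_1=\xi_{\bsv}$, and it is an own permutation of $\bsv$. If the canonical pattern has a twin, the own permutations of the repeated site $\bsv$ enter only the factor $H_2=\xi_{\bsv}^2-\tau_{\bsv}$, and averaging over them gives zero.

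So Lemma \ref{lem:count}(i) gives $|\E H_p(\Wt;S)|\le p^{Cp}m^{-p/4}$. In an exceptional tuple the sites are distinct, and the summand is $\prod_\nu\xi_{\bsv^\nu}$. Lemma \ref{lem:count}(ii) therefore gives \eqref{eq:etaexc} with $\E H_p(\Wt;S)$ in place of $\eta_p$.

It remains to replace $S$ by $1$. Since $\partial_\tau H_p=-\binom p2H_{p-2}$,
\[
|H_p(\Wt;S)-H_p(\Wt;1)|\le p^{Cp}\,|S-1|\,(1+|\Wt|)^p.
\]
Only covered tuples contribute to $\E\Wt^{2p}$, so $\E\Wt^{2p}\le p^{Cp}$ by Lemma \ref{lem:count}. By \eqref{eq:S} and Cauchy--Schwarz, the replacement costs at most $p^{Cp}n^{-1/2}$. For large $m$ we have $n^{-1/2}\le m^{-P/4}\le m^{-2}$, which completes the proof.
\end{proof}

\section{The Exceptional Patterns}\label{app:exc}

\subsection{A Bessel inequality}

For nonempty $A\subseteq\otos$ and $x\in\natu^A$, let $U_x$ be the matrix with entries $\psi_{\bsv,c}(\bsa_i)$. Its rows are indexed by $i$, and its columns by the pairs $(\bsv,c)$ in which $\bsv$ is any site of level $x$. For disjoint $A,B$ and $y\in\natu^B$, the matrix $M_{x,y}=U_x^{\mathsf T}U_y$ lists the entries of all tensors $M_{\bsv}$ of level $(x,y)$. By Section \ref{sec:multi},
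\begin{equation}\label{eq:HS}
\|M_{x,y}\|_\HS^2\le Cn .
\end{equation}

We also need localized versions. Let $J\subseteq A\cup B$, possibly empty. Let $\bsw=(w_j)_{j\in J}$ be words whose lengths $\lambda_j$ are smaller than the corresponding levels. Define $U_x^{\bsw}$ and $U_y^{\bsw}$ by keeping the rows whose point lies in the box $\bsw$, and the columns whose words begin with the $w_j$ in the coordinates of $J$. Then $M_{x,y}^{\bsw}=(U_x^{\bsw})^{\mathsf T}U_y^{\bsw}$ is a submatrix of $M_{x,y}$. For fixed $\lambda$, these submatrices partition the entries of $M_{x,y}$.

The next lemma uses the orthogonality of Haar functions of different shapes and equal volume, as in Roth's method \cite{Roth}.

\begin{lemma}\label{lem:bessel}
Let $k=|x|$ and $k+k'=m+h$, where $-t<h\le m$. For every vector $z$,
\[
\sum_{|y|=k'}\|(M_{x,y}^{\bsw})^{\mathsf T}z\|^2\le Cn\,b^{-|\lambda|/2}\Bigl(\frac{(1+|h|)(1+|\lambda|)\,m}{k}\Bigr)^{|B|-1}\|z\|^2,
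\]
where the sum is over $y\in\natu^B$ with $y_j>\lambda_j$ for $j\in J\cap B$.
\end{lemma}

\begin{proof}
Write $|\lambda|=\lambda_A+\lambda_B$, where the two terms sum the $\lambda_j$ over $J\cap A$ and $J\cap B$. Put
\[
X=(m-\lambda_B-k)_+,\qquad Y=(m-\lambda_A-k')_+ .
\]
Call a set of levels $y$ with $|y|=k'$ a \emph{cluster} if its componentwise maximum $y^*$ satisfies $|y^*|\le k'+Y$. Given vectors $\zeta_y$ for the levels of a cluster, consider the function
\[
\Psi=\sum_y\sum_{(\bsv,c)}\zeta_y(\bsv,c)\,\psi_{\bsv,c}\qquad\text{on }[0,1]^B .
\]
Different levels are orthogonal, so $\int\Psi^2\le b^{-k'}\sum_y\|\zeta_y\|^2$. The function $\Psi$ is constant on boxes of shape $y^*$. By \eqref{eq:box}, each such box holds at most $b^{t+(m-\lambda_A-|y^*|)_+}$ of the points in $\bsw$. Hence
\[
\Bigl\|\sum_yU_y^{\bsw}\zeta_y\Bigr\|^2\le b^{t+(m-\lambda_A-|y^*|)_++|y^*|-k'}\sum_y\|\zeta_y\|^2\le b^{t+Y}\sum_y\|\zeta_y\|^2 .
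\]
The same argument for the single level $x$ gives $\|U_x^{\bsw}z\|^2\le b^{t+X}\|z\|^2$. By duality, one cluster contributes at most $b^{2t+X+Y}\|z\|^2$ to the sum in the lemma.

Since $k\ge\lambda_A$ and $k'\ge\lambda_B$, each of $X$ and $Y$ is at most $(m-|\lambda|)_+$. If both are positive, their sum is $m-h-|\lambda|$. As $|\lambda|\le2m$, in all cases
\[
X+Y\le t+(m-|\lambda|)_+\le t+m-|\lambda|/2 .
\]

It remains to count clusters. Put $L=1+\lfloor Y/(2s)\rfloor$, and classify the levels $y$ by the values $\lfloor y_j/L\rfloor$ for all but one $j\in B$. Within a class these coordinates vary by at most $L-1$, and the remaining one by at most $(|B|-1)(L-1)$. So $|y^*|-k'\le2s(L-1)\le Y$, and each class is a cluster. There are at most $C(m/(1+Y))^{|B|-1}$ classes. Finally, $k=m+h-k'\le Y+|\lambda|+|h|\le(1+Y)(1+|\lambda|)(1+|h|)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:exc}}

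An exceptional pattern has no loose entries. A tuple with this canonical pattern is given by one word for each edge. The only restriction is that, for two edges of the same colour, neither word is a prefix of the other. Let $J$ be the set of colours that occur twice. For $j\in J$, let $\lambda_j$ be the length of the longest common prefix of the two words.

The permutations at the words of the edges do not affect any $g\bsv^\nu$. Average over them, using \eqref{eq:Y} and \eqref{eq:perm}. This gives
\[
\E\prod_\nu\xi_{\bsv^\nu}=(n\tilde\sigma)^{-p}(b-1)^{-pr/2}\,[M_{\bsv^1},\dots,M_{\bsv^p}]\ \E[F_{g\bsv^1},\dots,F_{g\bsv^p}],
\]
where the brackets denote contraction of the tensors along the edges. The law of $(g\bsv^1,\dots,g\bsv^p)$ depends only on the levels and on $\lambda$, because these determine the tuple up to tree automorphisms. Therefore
\begin{equation}\label{eq:factor}
\E\prod_\nu\xi_{\bsv^\nu}=\Theta\,[M_{\bsv^1},\dots,M_{\bsv^p}],\qquad|\Theta|\le Cn^{-p/2}m^{-p(r-1)/2}\prod_\nu b^{-\alpha|h_\nu|},
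\end{equation}
where $\Theta$ depends only on the levels and on $\lambda$.

\emph{The case $p=4$.} Label the vertices so that the sides are $\{1,3\}$ and $\{2,4\}$. By regularity, the pairs $12$ and $34$ are each joined by $a$ edges, and the pairs $14$ and $23$ by $a'=r-a$ edges. By connectedness and symmetry we may assume $1\le a\le a'$. Let $x,x',y,y'$ be the vectors of levels on $12$, $34$, $14$ and $23$.

The indicator that two words have a longest common prefix of length $\lambda_j$ is the indicator that their first $\lambda_j$ digits agree, minus the indicator that their first $\lambda_j+1$ digits agree. So, for fixed levels and $\lambda$, the sum of the brackets in \eqref{eq:factor} is a signed sum of the $2^{|J|}$ quantities $T_{\lambda'}$, $\lambda'\in\lambda+\{0,1\}^J$, where
\[
T_\lambda=\sum_{\bsw}\bigl\langle(M^{\bsw}_{x,y})^{\mathsf T}M^{\bsw}_{x,y'},\ (M^{\bsw}_{x',y})^{\mathsf T}M^{\bsw}_{x',y'}\bigr\rangle_\HS
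\]
and $\bsw$ runs over the words of lengths $\lambda$. Bound each inner product by the mean of the two squared norms. The two resulting sums have the same form, so it is enough to estimate
\begin{equation}\label{eq:foursum}
n^{-2}m^{-2(r-1)}\sum_\lambda\sum_{x,x',y,y'}\prod_\nu b^{-\alpha|h_\nu|}\sum_{\bsw}\|(M^{\bsw}_{x,y})^{\mathsf T}M^{\bsw}_{x,y'}\|_\HS^2 .
\end{equation}

Fix $\lambda$, the excesses and $k=|x|$. These determine $|y|$, $|y'|$ and $|x'|=k+h_4-h_1$. There are at most $C(1+|h_1|+|h_4|)^{a-1}k^{2(a-1)}m^{a'-1}$ choices of $(x,x',y)$. For each of them, apply Lemma \ref{lem:bessel} to the columns of $M^{\bsw}_{x,y}$ and use \eqref{eq:HS}:
\[
\sum_{y'}\sum_{\bsw}\|(M^{\bsw}_{x,y})^{\mathsf T}M^{\bsw}_{x,y'}\|_\HS^2\le Cn^2b^{-|\lambda|/2}\Bigl(\frac{(1+|h_2|)(1+|\lambda|)\,m}{k}\Bigr)^{a'-1}.
\]
The sums over $\lambda$ and the excesses converge. So \eqref{eq:foursum} is at most
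\[
Cm^{-2a}\sum_{k=1}^{2m}k^{2a-a'-1}.
\]
For $a=1$ the exponent of $k$ is $2-r$, and this is $O(\rho_r(m))$. For $a\ge2$ the exponent is at most $2a-3$, and this is $O(m^{-2})$.

\emph{The case $p=3$.} Here $r$ is even, each pair of vertices is joined by $a=r/2$ edges, and $J$ is empty. Let $x,y,z$ be the vectors of levels on $12$, $23$ and $13$. For fixed levels, the brackets in \eqref{eq:factor} sum to $\tr(M_{x,z}^{\mathsf T}M_{x,y}M_{y,z})$. By \eqref{eq:HS}, this is at most $Cn^{1/2}\|M_{x,z}^{\mathsf T}M_{x,y}\|_\HS$ in modulus.

The excesses determine $|x|$, $|y|$ and $|z|$. In particular $2|x|=m+h_1+h_2-h_3$, so $m/|x|\le2+\sum_\nu|h_\nu|$. There are at most $Cm^{a-1}$ choices for each of $x,y,z$. By Cauchy--Schwarz and Lemma \ref{lem:bessel},
\[
\sum_y\|M_{x,z}^{\mathsf T}M_{x,y}\|_\HS\le Cn\,m^{(a-1)/2}\Bigl(1+\sum_\nu|h_\nu|\Bigr)^{a-1}.
\]
Summing over $x$, $z$ and the excesses bounds the total contribution by
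\[
Cm^{-3(r-1)/2}\,m^{5(a-1)/2}=Cm^{-1-r/4}.
\]
This is $O(m^{-3/2})$ for $r=2$ and $O(m^{-2})$ for $r\ge4$. In both cases it is $O(\rho_r(m))$. \hfill$\square$

\end{document}
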